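\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\leak}{\operatorname{leak}}
\newcommand{\pel}{\textsf{PEL}}
\newcommand{\short}{\textsf{Shortlist}}
\newcommand{\bh}{\textsf{BatchHedge}}
\newcommand{\svt}{\textsf{SVT}}

\title{Optimal Regret for Private Online Learning\\ on Edit-Neighboring Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two streams are edit neighbors if one arises from the other by inserting a record and pushing later records back by one step. Andersson, Chaturvedi, Henzinger and Safavi proposed this relation to hide participation, and showed that it costs essentially nothing for continual counting. We determine its cost when a mechanism has to act on the stream. For prediction with $d$ experts over $T$ rounds, the minimax regret under edit neighbors is $\sqrt{T/\eps}$ up to polylogarithmic factors, under both pure and approximate differential privacy (DP).

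First, we prove the lower bound for all learners. It separates edit neighbors polynomially from the usual swap neighbors, for which two experts admit regret $\tilde O(\sqrt T+1/\eps)$.

Second, we match the lower bound with $\delta=0$. This follows from a general reduction that turns approximate-DP counters with error $\alpha$ into a pure-DP learner with regret $\tilde O(\sqrt{T\alpha}+1/\eps)$.

Third, the reduction rests on a fact of independent interest: regret $\tilde O(\sqrt T)$ is achievable by a learner whose whole sequence of plays reveals only $\operatorname{polylog}(dT)$ bits about the whole input.

Finally, for the broader relation of prefix-sum neighbors, we show that the minimax regret is still $\tilde\Theta(\sqrt{T/\eps})$ under approximate DP but rises to $\tilde\Theta(T^{2/3}/\eps^{1/3})$ under pure DP.
\end{abstract}

\section{Introduction}

A mechanism under continual observation reads a stream of records and publishes an output in every round \citep{dnpr,css}. Its privacy is normally measured on \emph{swap neighbors}, which are streams that differ in one position. \citet{achs} pointed out that this fails to hide participation in a system that serves one record per round, since a person who joins displaces those who come later. They introduced \emph{edit neighbors} to model this displacement, and built an $(\eps,\delta)$-DP counter whose error is of the same order as for swap neighbors. They also proved that polynomial error is unavoidable for \emph{prefix-sum neighbors}, whose running sums merely stay within one of each other. Independently, \citet{cszz} gave a buffering wrapper for edit neighbors aimed at continual learning.

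One of the main uses of private counters is online learning, where each output is a decision that is scored on the next record \citep{dnpr,as,ftrl}. This raises two questions. Is hiding participation still free when the mechanism must act? And is $\delta>0$, on which both constructions above depend, needed for optimal performance?

We answer both questions for prediction with expert advice. In each of $T$ rounds a learner picks one of $d$ experts and then sees a vector of rewards in $[0,1]^d$. The rewards are fixed in advance. The \emph{regret} is the total reward of the best expert minus the expected total reward of the learner. Without privacy, the optimal regret is of order $\sqrt{T\ln d}$. Throughout, $\ell=\log_2(dT)$.

\subsection{Our contributions}

\noindent\textbf{I. A lower bound for every edit-private learner.}
For swap neighbors and two experts, privacy adds only a term $\tilde O(1/\eps)$ to the regret \citep{as}. For edit neighbors it multiplies the leading term.

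\begin{theorem}[Lower bound]\label{thm:lb}
Let $T\ge16$, $d\ge2$, $\eps\in(0,1]$ and $0\le\delta\le T^{-3}$. Every learner that is $(\eps,\delta)$-DP for edit neighbors has worst-case regret
\[
\Omega\Big(\min\Big\{T,\ \sqrt{T\ln d\cdot\min\{\ln d,\ln(1/\delta)\}/\eps}\Big\}\Big).
\]
\end{theorem}

For example, with $d=2$ and $\eps=T^{-1/2}$, the regret grows from $\tilde O(T^{1/2})$ to $\Omega(T^{3/4})$. The lower bound of \citet{achs} for edit neighbors covers only additive-noise mechanisms, whereas Theorem~\ref{thm:lb} has no such restriction. For $\delta>0$, exponential weights with batching nearly matches it (Theorem~\ref{thm:batch}). The match is up to a constant factor when $\ln(1/\delta)$ and $\ln d$ have the same order.

\medskip\noindent\textbf{II. A matching learner with pure DP.}
With $\delta=0$, batching gives regret of order $T^{2/3}/\eps^{1/3}$. Our main result removes this gap.

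\begin{theorem}[Upper bound]\label{thm:main}
For all $d,T\ge2$ and $\eps\in(0,1]$, there is a learner that is $\eps$-DP for edit neighbors and has regret $O(\ell^{11}\sqrt{T/\eps})$ on every stream.
\end{theorem}

The learner comes from a black-box reduction (Theorem~\ref{thm:red}) that converts approximate-DP counting into pure-DP learning. The reduction applies to every neighbor relation contained in prefix-sum neighbors.

\medskip\noindent\textbf{III. No-regret learning with polylogarithmic leakage.}
We can remove $\delta$ because a learner needs to reveal very little about its input.

\begin{theorem}[Low leakage]\label{thm:leak}
For all $d,T\ge2$, there is a learner with regret $O(\ell^{7/2}\sqrt T)$ such that, for any two streams, the probabilities of each sequence of plays differ by a factor of at most $\exp(O(\ell^{11}))$.
\end{theorem}

In the standard model, this gives user-level DP with a polylogarithmic privacy parameter and no bound on the number of rounds that a user contributes.

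\medskip\noindent\textbf{IV. Prefix-sum neighbors.}
Theorem~\ref{thm:main} has to use the structure of edits. It cannot follow from the low sensitivity of cumulative rewards alone.

\begin{theorem}[Lower bound]\label{thm:prefix}
Let $d,T\ge2$ and $2\sqrt{\ln T}/T\le\eps\le1/50$. Every learner that is $\eps$-DP for prefix-sum neighbors has worst-case regret $\Omega\big(T^{2/3}/(\eps\ln T)^{1/3}\big)$.
\end{theorem}

\noindent\textbf{Summary.}
The table gives the minimax regret in the parameter range of the theorems above, omitting factors polylogarithmic in $d$, $T$ and $1/\delta$. The first column is the upper bound of \citet{as} for constant $d$. The other entries are tight for all $d$.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Swap & Edit & Prefix-sum\\
\midrule
$\delta>0$ & $\sqrt T+1/\eps$ & $\sqrt{T/\eps}$ & $\sqrt{T/\eps}$\\
$\delta=0$ & $\sqrt T+1/\eps$ & $\sqrt{T/\eps}$ & $T^{2/3}/\eps^{1/3}$\\
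\bottomrule
\end{tabular}
\end{center}
Our results concern expected regret against an oblivious adversary. We do not determine the optimal logarithmic factors for $\delta=0$. The learners in Theorems~\ref{thm:main} and~\ref{thm:leak} are obtained through the minimax theorem, and we do not know efficient ones.

\subsection{Related work}

For swap neighbors, \citet{as} obtained regret $O(\sqrt{T\ln d})+\tilde O(d/\eps)$ under pure DP. Under approximate DP, \citet{afkta} and \citet{aklt} reduced the privacy term for large $d$, reaching $\tilde O(T^{1/3}/\eps^{2/3})$. \citet{afktb} and \citet{liye} treat streams on which some expert has small loss. For counting with swap neighbors, tight bounds were recently proved by \citet{bdl} and \citet{hl}. For edit neighbors, the closest works are \citet{achs} and \citet{cszz}. We know of no earlier regret lower bound specific to that model, and of no pure-DP learner in it with regret $\tilde O(\sqrt T)$.

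We borrow several ideas. The block instance behind Theorem~\ref{thm:lb} comes from learning with delays \citep{wo}. Passing to a Bayesian problem and bounding regret by the movement of the posterior follows \citet{aabr}, \citet{rvr} and \citet{bdkp}. We also use the binary tree mechanism \citep{dnpr,css}, perturbed leaders \citep{kv} and maximal leakage \citep{iwk}. Small pools of experts appear in low-memory learning \citep{pz}, and \citet{afktb} use the sparse vector technique to decide when to select a new expert. Removing $\delta$ by mixing in a fixed distribution is folklore; see \citet{lwmw}.

\section{Technical Overview}

\noindent\textbf{I. Edit privacy imposes a delay.}
Delaying a stream by $D$ rounds takes $D$ insertions. So an edit-private learner behaves, up to a factor $e^{\eps D}$, like a learner that sees its input $D$ rounds late. With $D\approx1/\eps$ it cannot profit from runs of $D$ equal rewards, and it faces a game with $T/D$ rounds and stakes $D$.

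\medskip\noindent\textbf{II. Removing $\delta$ through a narrow channel.}
Suppose an $(\eps,\delta)$-DP transcript is post-processed by a channel whose output probabilities never exceed $e^L$ times those of a fixed distribution $Q$. Then $\delta$ contributes at most $\delta e^LQ(y)$ to the probability of an output $y$, and a small admixture of $Q$ absorbs this term. We need $\ln(1/\delta)\approx L$, so the counters remain accurate if $L$ is polylogarithmic.

\medskip\noindent\textbf{III. A narrow channel that learns.}
Channels with bounded leakage form a convex set, so we may assume that the input is drawn from a known prior. Playing the posterior distribution of the best expert then has low regret. The logarithm of this posterior, after slight smoothing, is a bounded supermartingale. Its squared increments therefore have a polylogarithmic sum at every time scale. Sending the increments through a binary tree with Gaussian noise leaks little, and an unbiased decoder preserves the expected reward.

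\medskip\noindent\textbf{IV. Reducing the number of experts.}
The leakage of that channel is linear in the number of experts, so we first select polylogarithmically many of them. We perturb the cumulative rewards and list each expert that comes close to the lead. A long list means that many experts rise from behind to a clear lead. Following them during their rise earns more than the best fixed expert does. This surplus pays for a restart with twice the perturbation, which can happen only $\log T$ times.

\medskip\noindent\textbf{V. Prefix-sum neighbors.}
Pure DP holds separately for each output. We fix the plays and shift the cumulative rewards by an amount that depends on those plays. For Gaussian rewards, this change of measure bounds the learner's expected gain.

\section{Preliminaries}

\noindent\textbf{Streams and learners.}
A stream is $x\in([0,1]^d\cup\{\bot\})^T$. The symbol $\bot$ marks an empty round and counts as the zero vector in all sums. We write $S_t=\sum_{u\le t}x_u$, and \emph{time $t$} is the moment after round $t$. A learner chooses $y_t\in[d]$ at time $t-1$. Its regret on $x$ is $\max_iS_T(i)-\E\sum_tx_t(y_t)$.

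\medskip\noindent\textbf{Privacy and neighbor relations.}
A mechanism $\cM$ is $(\eps,\delta)$-DP for a symmetric relation $\sim$ if $\Pr[\cM(x)\in O]\le e^\eps\Pr[\cM(x')\in O]+\delta$ for all $x\sim x'$ and all events $O$. If $\delta=0$, it is $\eps$-DP, or pure DP. The first relation below is that of \citet{achs}. The second is a real-valued, two-sided version of their prefix-sum relation.

\begin{definition}
Let $i\in[T]$. Let $j$ be the first index $j\ge i$ with $x'_j=\bot$, or $j=T$ if there is none. The stream $x$ arises from $x'$ by an \emph{insertion at $i$} if $x_t=x'_{t-1}$ for $i<t\le j$, and $x_t=x'_t$ for $t<i$ and for $t>j$. Two streams are \emph{edit neighbors} if one arises from the other by an insertion. They are \emph{prefix-sum neighbors} if $\|S_t-S'_t\|_\infty\le1$ for all $t$.
\end{definition}

After an insertion, $S_t-S'_t$ equals $0$, $x_i-x'_t$ or $x_i$. Hence edit neighbors are prefix-sum neighbors.

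\medskip\noindent\textbf{Known mechanisms.}
We use the following two results.

\begin{lemma}[{\citealp[Theorem 1.3]{achs}}]\label{lem:counter}
For $\eps\in(0,1]$, $\delta\in(0,1/2]$ and scalar streams over $[0,1]\cup\{\bot\}$, there is a continual counter that is $(\eps,\delta)$-DP for edit neighbors. With probability at least $1-\delta$, its error is $O(\eps^{-1}\ln T\ln(T/\delta))$ at all times $t\le T$.
\end{lemma}

\begin{lemma}[Sparse vector technique; {\citealp[Section 3.6]{dr}}]\label{lem:svt}
There is an $\eps$-DP mechanism \svt{} that answers up to $N$ adaptively chosen tests ``$q\ge0$?'', for queries $q$ that change by at most $4$ between neighbors, and halts after $c$ positive answers. With probability at least $1-\beta$, every positive answer has $q\ge-a$ and every negative answer has $q\le a$, where $a=O(c\ln(Nc/\beta)/\eps)$.
\end{lemma}

\noindent\textbf{Leakage.}
A \emph{channel} $W(y\mid z)$ is a randomized map with a finite output set. Its maximal leakage is $\leak(W)=\ln\sum_y\sup_zW(y\mid z)$. Its \emph{reference distribution} is $Q(y)=e^{-\leak(W)}\sup_zW(y\mid z)$.

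\begin{lemma}[Removing $\delta$]\label{lem:pure}
Let $\cM$ be $(\eps,\delta)$-DP and let $\leak(W)\le L$. Let $\gamma\in(0,1)$ satisfy $\delta e^L\le\eps\gamma$. The mechanism that outputs a sample of $Q$ with probability $\gamma$, and otherwise outputs $W(\cM(x))$, is $\eps$-DP.
\end{lemma}
\begin{proof}
Let $P_x(y)=\E\,W(y\mid\cM(x))$. The function $z\mapsto W(y\mid z)$ takes values in $[0,e^LQ(y)]$. So $P_x(y)\le e^\eps P_{x'}(y)+\delta e^LQ(y)$ for neighbors $x,x'$. Since $\gamma+\delta e^L\le e^\eps\gamma$,
\[
(1-\gamma)P_x(y)+\gamma Q(y)\le e^\eps\big((1-\gamma)P_{x'}(y)+\gamma Q(y)\big).\qedhere
\]
\end{proof}

\section{Mechanism \pel}\label{sec:pel}

The mechanism \pel{} (Pure Edit Learner) proves the following reduction.

\begin{theorem}\label{thm:red}
There is an absolute constant $C$ with the following property. Let $\eps\in[1/T,1]$, and let $\sim$ be a symmetric relation contained in prefix-sum neighbors. Put $\eps'=\eps/(C\ell^3)$ and $\delta'=\exp(-C\ell^{11})$, and let $\alpha\ge1$ be an integer. Suppose that each expert $i$ has a continual counter for $S_t(i)$ that is $(\eps',\delta')$-DP for $\sim$ and, with probability at least $1-\delta'$, has error at most $\alpha$ at all times. Then some learner is $\eps$-DP for $\sim$ and has regret $O(\ell^{7/2}\sqrt{T\alpha}+\ell^5/\eps)$.
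\end{theorem}

We assume $\alpha\le T$, as the bound is trivial otherwise. We first state the guarantees of two subroutines. They are proved in Sections~\ref{sec:channel} and~\ref{sec:short}.

\medskip\noindent\textbf{I. Subroutine \short.}
A \emph{schedule} divides the rounds into consecutive segments and gives each segment a nonempty \emph{shortlist} of experts. It is produced online if each segment's start and shortlist are announced before its first round. The \emph{value} of a segment $(\tau,\tau']$ with shortlist $A$ is $\max_{i\in A}(S_{\tau'}(i)-S_\tau(i))$. The value $V$ of a schedule is the sum of the values of its segments.

\begin{proposition}\label{prop:short}
For $\eps\in(0,1]$, there is an online mechanism \short{} that is $\eps$-DP for prefix-sum neighbors and outputs a schedule with $\E V\ge\max_iS_T(i)-O(\ell^5/\eps)$. The schedule always has $O(\ell^3)$ segments, $O(\ell^2)$ experts in each shortlist, and $O(\ell^3)$ experts in total. Over all inputs, there are $\exp(O(\ell^4))$ possible schedules.
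\end{proposition}

\noindent\textbf{II. The low-leakage channel.}
Let $n,k\ge2$. Let $\mathcal Z$ be the set of sequences $z_0=0,z_1,\dots,z_n\in\mathbb Z^k$ whose increments $\Delta z_s=z_s-z_{s-1}$ have entries in $[-6,6]$. A channel from $\mathcal Z$ to $[k]^n$ is \emph{causal} if, for each $s$, the law of $(y_1,\dots,y_s)$ depends only on $z_0,\dots,z_{s-1}$. Such a channel can be sampled online. Let the probability vector $\mu_s=\mu_s(z)$ be the law of $y_s$, and define
\[
\Phi(W,z)=\max_iz_n(i)-\sum_{s=1}^n\langle\mu_s,\Delta z_s\rangle+3\sum_{s=1}^{n-1}\|\mu_{s+1}-\mu_s\|_1 .
\]
The last term makes the guarantee robust to errors in $z$.

\begin{proposition}\label{prop:channel}
There is a causal channel $W$ with $\leak(W)=O(k\log^6(nk))$ such that $\Phi(W,z)\le9\sqrt{2n\ln k}+132$ for every $z\in\mathcal Z$.
\end{proposition}

\noindent\textbf{III. The mechanism.}
Let $n=\lceil T/\alpha\rceil+1$.
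\begin{enumerate}
\item Run \short{} with parameter $\eps/2$.
\item When an expert $i$ first appears on a shortlist, start its counter, replay the stored past to it, and keep it running. Call its outputs $\hat S_t(i)$.
\item Consider a segment $(\tau,\tau']$ whose shortlist has $k$ experts. If $k=1$, play that expert. Otherwise restrict all vectors to the shortlist and put $t_s=\min\{\tau+s\alpha,\tau'\}$. Let $z_s$ be $(\hat S_{t_s}-\hat S_\tau)/\alpha$ rounded to the nearest integer vector, with increments clipped to $[-6,6]$. Feed $z$ to a fresh copy of the channel of Proposition~\ref{prop:channel}, and play its $s$-th output in all rounds of $(t_{s-1},t_s]$.
\item With probability $1/T$, decided before round 1, ignore the input and play a sample from the reference distribution of the channel defined by step 3.
\end{enumerate}
The learner is online, because the play on $(t_{s-1},t_s]$ needs only $z_0,\dots,z_{s-1}$, which are known at time $t_{s-1}$.

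\subsection{Accuracy guarantee for \pel}

Step 4 adds at most $1$ to the regret. For large $C$, the probability that some counter errs by more than $\alpha$ is at most $1/T$, which adds at most $1$ more. Fix the schedule and counter outputs with error at most $\alpha$. Consider one segment with $k\ge2$, and put $R_s=(S_{t_s}-S_\tau)/\alpha$.

Before clipping, $r_s=R_s-z_s$ satisfies $r_0=0$ and $\|r_s\|_\infty\le5/2$. Since $\|\Delta R_s\|_\infty\le1$, no increment is clipped. Summation by parts gives
\[
\sum_{s=1}^n\langle\mu_s,\Delta r_s\rangle=\langle\mu_n,r_n\rangle-\sum_{s=1}^{n-1}\langle\mu_{s+1}-\mu_s,r_s\rangle\ge-\frac52-\frac52\sum_{s=1}^{n-1}\|\mu_{s+1}-\mu_s\|_1 .
\]
The expected reward on the segment is $\alpha\sum_s\langle\mu_s,\Delta R_s\rangle$. Its value is $\alpha\max_iR_n(i)\le\alpha(\max_iz_n(i)+5/2)$. So the expected reward falls short of the value by at most $\alpha(\Phi(W,z)+5)=O(\sqrt{T\alpha\ell})$. Summing over the $O(\ell^3)$ segments and applying Proposition~\ref{prop:short} gives the regret bound of Theorem~\ref{thm:red}.

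\subsection{Privacy analysis for \pel}

Let $Z$ consist of the schedule and the complete outputs of all counters that are started. The schedule determines which counters these are, and there are $O(\ell^3)$ of them. By adaptive composition, for large $C$, the transcript $Z$ is $(\eps,\delta)$-DP for $\sim$ with $\delta=O(\ell^3)\delta'$.

Step 3 is a channel $W^*$ from $Z$ to $[d]^T$. For a fixed schedule, the plays are a fixed function of the outputs of $O(\ell^3)$ independent channels, each with leakage $O(\ell^2\cdot\ell^6)$. So $\sum_y\sup_ZW^*(y\mid Z)\le\exp(O(\ell^{11}))$ when $Z$ ranges over transcripts with that schedule. Summing over schedules gives
\begin{equation}\label{eq:leak}
\leak(W^*)\le L=O(\ell^{11}),
\end{equation}
with a constant that does not depend on $C$. For large $C$ we have $\delta e^L\le T^{-2}\le\eps/T$. Lemma~\ref{lem:pure} with $\gamma=1/T$ shows that \pel{} is $\eps$-DP. This proves Theorem~\ref{thm:red}.

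\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial if $\eps<1/T$. Otherwise, note that each coordinate of two edit-neighboring streams forms a pair of edit-neighboring scalar streams. Lemma~\ref{lem:counter} provides counters with $\alpha=O(\ell^{15}/\eps)$. Apply Theorem~\ref{thm:red} and use $1/\eps\le\sqrt{T/\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
Run \pel{} with $\eps=1$, $\alpha=1$ and exact counts. The accuracy analysis gives regret $O(\ell^{7/2}\sqrt T+\ell^5)$. The second term is dominated if $T\ge\ell^3$, and otherwise the claimed bound exceeds $T$. By \eqref{eq:leak} and step 4, on every input each sequence $y$ has probability between $Q(y)/T$ and $e^LQ(y)$.
\end{proof}

\section{A key property: learning with low leakage}\label{sec:channel}

This section proves Proposition~\ref{prop:channel}. We start with a bound on the squared increments of a bounded submartingale.

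\begin{lemma}\label{lem:energy}
Let $X_0,\dots,X_N$ be a submartingale with values in $[0,\Lambda]$. For every integer $r\ge1$, we have $\Pr[\sum_j(X_j-X_{j-1})^2\ge3r\Lambda^2]\le2^{-r}$.
\end{lemma}
\begin{proof}
We have $(\Delta X_j)^2=X_j^2-X_{j-1}^2-2X_{j-1}\Delta X_j$, and $X_{j-1}\Delta X_j$ has nonnegative conditional mean. So after any stopping time, the remaining squared increments have conditional expected sum at most $\Lambda^2$. Cut the sequence into stretches, ending a stretch as soon as its squared increments sum to at least $2\Lambda^2$. By Markov's inequality, each stretch is completed with conditional probability at most $1/2$. Every stretch contributes less than $3\Lambda^2$, so a total of $3r\Lambda^2$ requires $r$ completed stretches.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:channel}]
Causality is a set of linear constraints on $W$, and $\sum_y\max_zW(y\mid z)$ is convex in $W$. So the causal channels with a given leakage bound form a compact convex set. The function $\Phi(\cdot,z)$ is convex and continuous, and $\mathcal Z$ is finite. By the minimax theorem, it suffices to fix a distribution $\nu$ on $\mathcal Z$ and construct a causal channel that obeys the leakage bound and has $\E_{z\sim\nu}\Phi(W,z)\le9\sqrt{2n\ln k}+132$.

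\paragraph{The posterior.}
Let $I$ be the smallest maximizer of $z_n$. Let $m_s$ be the law of $I$ given $z_0,\dots,z_s$, taken to be uniform on prefixes of probability zero. Pinsker's inequality, Cauchy--Schwarz and the chain rule for mutual information give
\[
\sum_{s=1}^n\E\|m_s-m_{s-1}\|_1\le\Big(2n\sum_{s=1}^n\E\,\mathrm{KL}(m_s\,\|\,m_{s-1})\Big)^{1/2}\le\sqrt{2n\ln k}.
\]
Moreover, $\E\,\Delta z_s(I)=\E\langle m_s,\Delta z_s\rangle$. So if $\mu_s$ were equal to $m_{s-1}$, the first two terms of $\Phi$ would have mean $\sum_s\E\langle m_s-m_{s-1},\Delta z_s\rangle$, and we would get $\E\Phi\le(6+3)\sqrt{2n\ln k}$. An $\ell_1$ error of at most $\zeta$ in every $\mu_s$ changes $\Phi$ by at most $12n\zeta$. It therefore suffices to achieve
\begin{equation}\label{eq:bias}
\E_\nu\max_s\|\mu_s-m_{s-1}\|_1\le11/n .
\end{equation}

\paragraph{The signal.}
Put $\Lambda=\ln(nk)$ and $H=\lceil\log_2n\rceil$, and define
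\[
\bar m_s(i)=(1-1/n)\,m_s(i)+1/(nk),\qquad h_s(i)=-\ln\bar m_s(i).
\]
Each $h_s(i)$ is a submartingale in $s$ with values in $[0,\Lambda]$, and $h_0$ does not depend on $z$. Consider the dyadic intervals $(a,b]\subseteq(0,n-1]$. There are fewer than $2n$ of them, and they have at most $H$ different lengths. For $s<n$, the interval $(0,s]$ is a disjoint union of $n_s\le H$ of them.

Let $v(z)$ list two copies of $h_b(i)-h_a(i)$ for every such interval and every $i$, in order of $b$. It has $N\le4nk$ coordinates. Put $r=\lceil\log_2(nkH)\rceil$ and $\Theta=6kHr\Lambda^2$. Applying Lemma~\ref{lem:energy} to each expert and each interval length gives
\begin{equation}\label{eq:energy}
\Pr_\nu\big[\|v(z)\|_2^2>\Theta\big]\le kH2^{-r}\le1/n .
\end{equation}

\paragraph{The encoder.}
Let $\sigma^2=1/(200H\Lambda)$ and $L'=\Theta/\sigma^2+\ln n$. Draw $o_j\sim\mathcal N(v_j,\sigma^2)$ for $j=1,2,\dots,N$ in order. Let
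\[
\rho_j=\prod_{u\le j}\exp\big((o_uv_u-v_u^2/2)/\sigma^2\big)
\]
be the likelihood ratio against pure noise. At the first $j$ with $\rho_j>e^{L'}$, \emph{abort}: discard $o_j$, and emit fresh $\mathcal N(0,\sigma^2)$ samples in coordinate $j$ and all later coordinates.

Consider the density of the emitted vector with respect to pure noise. Runs without an abort contribute at most $e^{L'}$. Runs that abort at $j$ contribute at most $\rho_{j-1}\le e^{L'}$. So the density is at most $(N+1)e^{L'}$ for every $z$. Any fixed randomized decoder of the emitted vector thus yields a channel with leakage at most $L'+\ln(N+1)=O(k\log^6(nk))$.

Without the abort rule, $\rho_j$ is a submartingale with final mean $\exp(\|v\|_2^2/\sigma^2)$. By Doob's inequality, an abort has probability at most $1/n$ whenever $\|v\|_2^2\le\Theta$.

\paragraph{The decoder.}
To produce $y_{s+1}$, add to $h_0$ the first copies of the emitted values over the decomposition of $(0,s]$. Call the result $\hat h$, and set $g(i)=\exp(-\hat h(i)-n_s\sigma^2/2)$. Define $g'$ in the same way from the second copies, and let
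\[
q=g+(1-\|g\|_1)\,g'/\|g'\|_1 .
\]
The entries of $q$ sum to one. Draw $y_{s+1}$ from $q$ if $q\ge0$, and uniformly otherwise. Only coordinates with $b\le s$ are used, so the channel is causal.

Fix $z$ and first ignore the abort rule. Then $g(i)=\bar m_s(i)\omega_i$ and $g'(i)=\bar m_s(i)\omega'_i$, where the factors are independent and lognormal, with mean $1$ and second moment $e^{n_s\sigma^2}\le2$. Since $g$ and $g'$ are independent and $\E\|g\|_1=1$, we have $\E q=\bar m_s$.

A factor lies in $[3/4,5/4]$ if its Gaussian noise, which has variance at most $H\sigma^2$, has magnitude at most $1/5$. This fails for some factor with probability at most $4k(nk)^{-4}\le n^{-2}$. If it fails for none, then
\[
q(i)\ge\Big(\frac34-\frac14\cdot\frac53\Big)\bar m_s(i)>0\qquad\text{for all }i.
\]
Also $\|q\|_1+1\le2\|g\|_1+2$, and the right side has second moment less than $25$. By Cauchy--Schwarz, the fallback to the uniform distribution changes the mean by at most $5/n$ in $\ell_1$.

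If $\|v(z)\|_2^2\le\Theta$, the abort rule changes the mean by at most $2/n$ more. As $\|\bar m_s-m_s\|_1\le2/n$, we get $\|\mu_{s+1}-m_s\|_1\le9/n$ for all $s$ on such $z$. On the remaining $z$ the distance is at most $2$. Now \eqref{eq:energy} gives \eqref{eq:bias}.
\end{proof}

\section{The \short{} mechanism}\label{sec:short}

This section proves Proposition~\ref{prop:short}. Set
\[
\beta=\frac1{2T+2},\qquad\Gamma=\ln d+2,\qquad m=\Big\lceil\ln\frac{3(T+1)}\beta\Big\rceil,\qquad K=\lceil78m(39\Gamma+1)\rceil=O(\ell^2).
\]
The mechanism runs in at most $r^*=\lceil\log_2T\rceil$ epochs. Each epoch uses a fresh \svt{} with privacy parameter $\eps/r^*$, cap $2K+1$, failure probability $\beta/3$ and at most $2d(T+1)$ tests. The error in Lemma~\ref{lem:svt} is then $a=O(\ell^4/\eps)$. Epoch $r$ has \emph{scale} $\lambda=\lambda_r=2^r(a+1)$, so $a\le\lambda/2-1$.

An epoch that starts at time $s$ draws independent standard exponential variables $U_1,\dots,U_d$. For $t\ge s$, define the scores, the leading score and the deficits by
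\[
X_t(i)=S_t(i)-S_s(i)-\lambda\ln U_i,\qquad M_t=\max_iX_t(i),\qquad D_t(i)=M_t-X_t(i).
\]
A deficit changes by at most $1$ per round. At each time $t=s,s+1,\dots,T$, the epoch does the following.
\begin{enumerate}
\item For each expert $i$ not yet listed in this epoch, test $2\lambda-D_t(i)\ge0$. On a positive answer, \emph{list} $i$. If $K+1$ experts are now listed, the epoch \emph{overflows}: it ends at once, and the next epoch starts at the same time $t$.
\item For each listed expert $i$ not yet confirmed in this epoch, test $X_t(i)-\max_{j\ne i}X_t(j)-2\lambda\ge0$. On a positive answer, \emph{confirm} $i$.
\end{enumerate}
The first epoch starts at time $0$. The schedule is cut at every time with a positive answer. The shortlist of a segment consists of expert $1$ and the experts listed so far in the current epoch. If epoch $r^*$ overflows, the remaining rounds form one segment with shortlist $\{1\}$.

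\medskip\noindent\textbf{Privacy analysis for \short.}
The variables $U_i$ are independent of the input. With them fixed, each query changes by at most $4$ between prefix-sum neighbors. Composition over the epochs gives $\eps$-DP. The schedule is determined by $O(\ell^3)$ positive answers, each described by a time, an expert and a test type. This gives the stated counts.

\medskip\noindent\textbf{Accuracy analysis for \short.}
Fix an epoch, and let $\tau$ be the time at which it ends. The reward of expert $i$ over an interval $(u,w]$ within the epoch is
\begin{equation}\label{eq:follow}
M_w-M_u+D_u(i)-D_w(i).
\end{equation}

\begin{lemma}\label{lem:value}
If \svt{} is accurate and $c$ experts are confirmed, the segments of the epoch have total value at least $M_\tau-M_s+\lambda(c-1)$.
\end{lemma}
\begin{proof}
Consider a segment $(u,w]$ and an expert $i$ with $D_w(i)=0$. Then $D_{w-1}(i)\le1$, so $i$ is listed by time $w-1$. No answer is positive strictly between $u$ and $w$, so $i$ is on the shortlist. By \eqref{eq:follow}, the segment has value at least $M_w-M_u$.

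An expert leads all others by at least $\lambda$ when it is confirmed. So the confirmations occur at distinct times $w_1<\dots<w_c$. Call the confirmed experts $i_1,\dots,i_c$. For $j\ge2$, let $u_j$ be the later of $w_{j-1}$ and the time at which $i_j$ is listed. We claim that $D_{u_j}(i_j)\ge\lambda$. If $u_j=w_{j-1}$, this holds because $i_{j-1}$ leads by $\lambda$. Otherwise the listing test for $i_j$ was negative at time $u_j-1\ge s$, so $D_{u_j}(i_j)\ge2\lambda-a-1\ge\lambda$.

Since $D_{w_j}(i_j)=0$, we have $u_j<w_j$. The intervals $(u_j,w_j]$ are disjoint, and each is a union of segments whose shortlists contain $i_j$. By \eqref{eq:follow}, these segments have total value at least $M_{w_j}-M_{u_j}+\lambda$. Use the first bound on all other segments and add up.
\end{proof}

For $t\ge s$, let $p_t$ be the probability vector with $p_t(i)\propto\exp((S_t(i)-S_s(i))/\lambda)$, and put
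\[
N_t=\sum_i\max_{s\le u\le t}p_u(i).
\]
Call the epoch \emph{busy} if $N_T\ge39\Gamma$. This depends only on the stream, $s$ and $\lambda$. Fix an expert $i^*$ that maximizes $S_T$. Let $R$ be $S_\tau(i^*)-S_s(i^*)$ minus the total value of the epoch's segments.

\begin{lemma}\label{lem:epoch}
Condition on the history at the start of the epoch. If the epoch is busy, then $\E R\le-2\lambda\Gamma$. If it is not busy, then $\E R\le\lambda\Gamma$ and it overflows with probability at most $\beta$.
\end{lemma}
\begin{proof}
Let $t^\circ$ be the first time with $N_t\ge39\Gamma$ if the epoch is busy, and $t^\circ=T$ otherwise. Since $N_s=1$ and $N_t\le N_{t-1}+1$, we have $N_{t^\circ}\le39\Gamma+1$. Let $\mathcal E$ be the event that all of the following hold:
\begin{enumerate}
\item[(i)] \svt{} is accurate;
\item[(ii)] $\min_iU_i/p_t(i)\le m$ for all $t\in[s,T]$;
\item[(iii)] at most $K$ experts satisfy $U_i\le13m\max_{s\le u\le t^\circ}p_u(i)$.
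\end{enumerate}
The minimum in (ii) is a standard exponential variable, so (ii) fails with probability at most $(T+1)e^{-m}\le\beta/3$. The count in (iii) is a sum of independent indicators with mean at most $13mN_{t^\circ}\le K/6$. By the Chernoff bound, (iii) fails with probability at most $2^{-K}\le\beta/3$. Hence $\Pr[\mathcal E]\ge1-\beta$.

Up to a term that does not depend on $i$, the score $X_t(i)$ equals $-\lambda\ln(U_i/p_t(i))$. On $\mathcal E$, an expert listed at time $t$ has $D_t(i)\le5\lambda/2$. By (ii), it then satisfies $U_i\le e^{5/2}mp_t(i)\le13mp_t(i)$. By (iii), there is no overflow up to and including time $t^\circ$. This proves the claim about overflow.

Let $Y$ be the number of experts that lead all others by at least $5\lambda/2$ at some time in $[s,t^\circ]$. Then $Y\le T+1$, and on $\mathcal E$ all of these experts are confirmed. At a fixed time $u$, writing $p=p_u(i)$, expert $i$ has such a lead with probability
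\[
\frac{pe^{-5/2}}{pe^{-5/2}+1-p}\ge\frac p{13}.
\]
Choosing the best $u$ for each $i$ gives $\E Y\ge N_{t^\circ}/13$.

Put $G=M_s-X_s(i^*)\ge0$. Since $\min_iU_i$ has the law of $U_{i^*}/d$, we have $\E G=\lambda\ln d$. On $\mathcal E$, Lemma~\ref{lem:value} and $M_\tau\ge X_\tau(i^*)$ give $R\le G+\lambda-\lambda Y$. Off $\mathcal E$, we have $R\le T$. Therefore
\[
\E R\le\lambda\ln d+\lambda-\lambda\,\E Y+\beta\big(\lambda(T+1)+T\big)\le\lambda\big(\Gamma-N_{t^\circ}/13\big),
\]
which implies both bounds on $\E R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We show by backward induction on $r$ that, from the start of epoch $r$ until time $T$, the value falls short of the reward of $i^*$ by at most $\lambda_r\Gamma+1$ in conditional expectation.

If the epoch is not busy, Lemma~\ref{lem:epoch} bounds the shortfall by $\lambda_r\Gamma+\beta T$. This covers $r=r^*$, because $\lambda_{r^*}\ge T$ forces $p_u(i)\le e/d$ and hence $N_T\le e$. If the epoch is busy, the shortfall is at most $-2\lambda_r\Gamma+\lambda_{r+1}\Gamma+1=1$. Taking $r=1$ gives $\max_iS_T(i)-\E V\le\lambda_1\Gamma+1=O(\ell^5/\eps)$.
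\end{proof}

\section{The \bh{} mechanism}

The remaining upper bounds in our table come from exponential weights with batching. This method is folklore, and we include its analysis for completeness.

\begin{theorem}\label{thm:batch}
Let $\eps\in(0,1]$. For prefix-sum neighbors, and hence for edit neighbors, there are efficient learners with the following guarantees.
\begin{enumerate}
\item For $\delta\in(0,1/3]$: $(\eps,\delta)$-DP and regret $O\big(\sqrt{T/\eps}\,(\ln d)^{3/4}(\ln(1/\delta))^{1/4}\big)$.
\item Pure $\eps$-DP and regret $O\big((T\ln d)^{2/3}/\eps^{1/3}\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B=\lceil\sqrt{\ln d\,\ln(1/\delta)}/\eps\rceil$ in the first case and $B=\lceil(T\ln d/\eps^2)^{1/3}\rceil$ in the second. Both claimed bounds are of order $\sqrt{TB\ln d}$, so assume $B\le T$. Put $n=\lceil T/B\rceil$ and $\eta=\sqrt{\ln d/n}/(5B)$. At each time $t$ divisible by $B$, sample an expert with probability proportional to $e^{\eta S_t(i)}$ and play it for $B$ rounds. The regret is at most $\ln d/\eta+\eta nB^2/8=O(\sqrt{TB\ln d})$ \citep[Theorem 2.2]{cbl}.

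Each of the $n$ samples is $2\eta$-DP. In the second case $2n\eta\le\eps$, so basic composition applies. In the first case $\rho=2n\eta^2\le\eps^2/(9\ln(1/\delta))$. By \citet{bs}, the composition is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP, and the first parameter is at most $\eps$.
\end{proof}

\section{Lower bounds}

\subsection{A lower bound for edit neighbors}

The first lemma applies to any online mechanism. It shows that a delay of order $1/\eps$, which the constructions of \citet{achs} and \citet{cszz} introduce up to logarithmic factors, is inherent in the definition. For a stream $x$ without $\bot$, let $x^D$ consist of $D$ zero vectors followed by $x_1,\dots,x_{T-D}$.

\begin{lemma}\label{lem:delay}
If $\cM$ is $(\eps,\delta)$-DP for edit neighbors, then for every event $O$,
\[
\Pr[\cM(x)\in O]\le e^{\eps D}\Pr[\cM(x^D)\in O]+De^{\eps D}\delta .
\]
\end{lemma}
\begin{proof}
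The stream $x^D$ arises from $x$ by $D$ insertions at position $1$. Apply group privacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Set
\[
k=\min\{\lfloor\log_2d\rfloor,T\},\qquad\Lambda=\min\{k,\ln(1/\delta)\},\qquad B=\min\Big\{\Big\lfloor\frac Tk\Big\rfloor,\ 1+\Big\lfloor\frac\Lambda{32\eps}\Big\rfloor\Big\},
\]
and let $r=\lfloor T/(kB)\rfloor\ge1$ and $n=kr$. Label the experts with strings in $\{0,1\}^k$ so that every string occurs. The stream starts with $n$ blocks of $B$ rounds, divided into $k$ groups of $r$ blocks. Each block has an independent fair bit. Throughout a block in group $j$, an expert gets reward $1$ if the $j$-th bit of its label equals the bit of the block, and $0$ otherwise. All later rewards are $0$.

We measure total rewards relative to $nB/2$. The best expert can choose each bit of its label separately. A sum of $r$ fair signs has expected absolute value at least $\sqrt{r/2}$. So the best expert's expected excess is at least $(B/2)k\sqrt{r/2}$.

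Let $F(x,y)=\sum_{t\le nB}(x_t(y_t)-1/2)$ be the learner's excess, and let $D=B-1$. Let $P$ and $P'$ be the joint laws of $(x,y)$ when $y=\cM(x)$ and $y=\cM(x^D)$, respectively. Under $P'$, the plays in a block depend only on earlier blocks. So each block contributes to $F$ a fresh fair sign times a quantity of magnitude at most $B/2$. Hence
\[
\E_{P'}e^{\theta F}\le e^{\theta^2nB^2/8}\qquad\text{for all }\theta>0 .
\]

Put $\kappa=\eps D\le\Lambda/32$ and $\delta_D=De^\kappa\delta$. Then $\delta_D\le T\delta^{31/32}\le T^{-61/32}<1/64$. By Lemma~\ref{lem:delay}, the measure $P^\circ=\min\{P,e^\kappa P'\}$ has total mass $w\ge1-\delta_D$. Jensen's inequality gives
\[
\frac\theta w\int F\,dP^\circ\le\kappa+\ln\frac1w+\frac{\theta^2nB^2}8 .
\]
We have $\kappa+\ln(1/w)\le k/32+2\delta_D\le k/16$. Optimizing $\theta$ gives $\int F\,dP^\circ\le B\sqrt{nk/32}=(B/4)k\sqrt{r/2}$. Since $|F|\le T/2$, the rest of $P$ adds at most $\delta_DT/2<1/20$ to $\E_PF$. The expected regret is therefore at least
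\[
\frac{Bk\sqrt r}{4\sqrt2}-\frac1{20}\ge\frac{Bk\sqrt r}8\ge\frac18\sqrt{\frac{TBk}2}.
\]
If $B=\lfloor T/k\rfloor$, this is $\Omega(T)$. Otherwise $k=\lfloor\log_2d\rfloor$ and $B\ge\Lambda/(32\eps)$, which gives the second term in the theorem. Some stream in the support has at least this regret.
\end{proof}

\subsection{A lower bound for prefix-sum neighbors}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Set
\[
n=\Big\lfloor\Big(\frac{\eps T}{2\sqrt{\ln T}}\Big)^{2/3}\Big\rfloor\ge1,\qquad\sigma=\frac{\sqrt n}{5\eps},\qquad B=\lceil7\sigma\sqrt{\ln T}\rceil .
\]
Then $B\le2\sqrt{n\ln T}/\eps$, so $nB\le T$.

\paragraph{The streams.}
For $u\in\mathbb R^n$, let $R_0=0$, and let $R_s$ be the point of $[R_{s-1}-B/2,R_{s-1}+B/2]$ nearest to $u_1+\dots+u_s$. In each round of the $s$-th block of $B$ rounds, expert $1$ gets reward $1/2+(R_s-R_{s-1})/B$. All other rewards equal $1/2$. Call this stream $x(u)$.

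Suppose all prefix sums of $w\in\mathbb R^n$ lie in $[-1,1]$. Each $R_s$ is a median of three numbers, so by induction, replacing $u$ by $u+w$ moves each $R_s$ by at most $1$. Cumulative rewards are linear within blocks. Hence $x(u)$ and $x(u+w)$ are prefix-sum neighbors.

\paragraph{The learner's gain.}
Let $U\sim\mathcal N(0,\sigma^2I_n)$, with density $f$. Write $P(y\mid u)$ for the probability of the plays $y$ on $x(u)$, and $P(y)=\E\,P(y\mid U)$. Let $\phi_s(y)$ be the fraction of block $s$ in which expert $1$ is played, and let $\phi_0=0$.

Fix $y$ and take $w_s=\phi_s(y)-\phi_{s-1}(y)$. The prefix sums of $w$ lie in $[0,1]$, and $\|w\|_2^2\le n$. Pure DP gives
\[
\int f(u)P(y\mid u)\exp\Big(\frac{\langle u,w\rangle-\|w\|_2^2/2}{\sigma^2}\Big)du=\int f(u)P(y\mid u+w)\,du\le e^\eps P(y).
\]
By Jensen's inequality, $\E[\langle U,w\rangle\mid y]\le\eps\sigma^2+n/2$. The plays in block $s-1$ are independent of $U_s$, so $\E[U_s\phi_{s-1}]=0$. Averaging over $y$ gives
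\[
\E\sum_sU_s\phi_s\le\eps\sigma^2+n/2 .
\]

\paragraph{The regret.}
The realized regret is $\max\{R_n,0\}-\sum_s\phi_s(R_s-R_{s-1})$. With probability at least $1-2T^{-5}$, all $|U_s|\le B/2$, and then $R_s-R_{s-1}=U_s$ for all $s$. Replacing these increments by $U_s$ changes the expression by at most $T+2\sum_s|U_s|$, and only on the complementary event. By Cauchy--Schwarz, the expectation changes by at most $3T\sqrt{2T^{-5}}\le1$. So the expected regret is at least
\[
\sigma\sqrt{\frac n{2\pi}}-\eps\sigma^2-\frac n2-1\ge\frac{0.038\,n}\eps-\frac n2-1\ge\frac n{200\eps},
\]
where we used $\eps\le1/50$. This is $\Omega(T^{2/3}/(\eps\ln T)^{1/3})$.
\end{proof}

\end{document}
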